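\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The number of prime knots with arc index up to $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of prime knots with arc index at most $n$ is $(\kappa n)^{2n}\exp(O(n^{2/3}\log n))$, where $\kappa=8/(ej^2)=0.20045\ldots$ and $j$ is the first positive zero of the Bessel function $J_1$. The same estimate holds for hyperbolic knots, for all links, and for grid diagrams of size $n$ up to exchange moves. Thus exchange moves account for all the duplication among grid diagrams, up to a subexponential factor.
\end{abstract}

\maketitle

\section{Grid diagrams and arc index}
Cromwell's study of links in an open book~\cite{C1995} records a link by a square matrix of 0's and 1's with two 1's in every row and every column. Following~\cite{JP2010}, we call it a \emph{Cromwell matrix}. Its \emph{grid diagram} has a corner at each 1, and the vertical segments pass over the horizontal ones. The least size of a Cromwell matrix of a link $L$ is the \emph{arc index} $\alpha(L)$. By stabilization, $L$ also has a matrix of every larger size. As in knot tables, we ignore orientations and identify mirror images.

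Two rows are \emph{non-interleaved} if their 1's lie in four distinct columns and span disjoint or nested intervals. An \emph{exchange move} interchanges two adjacent non-interleaved rows, or two such columns. It preserves the link type. Matrices related by exchange moves form an \emph{exchange class}.

Nutt~\cite{N1999} listed the knots of arc index at most 9, and Jin et al.~\cite{Jin2006} the prime knots of arc index 10. Jin and Park~\cite{JP2010} reached arc index 11 by generating Cromwell matrices and discarding duplicates under exchange moves and symmetries. Table~\ref{tab} shows the totals. For arc index 12, there are 19,513 prime knots with at most 16 crossings~\cite{Jin2020}. Our purpose is to find out how fast these numbers grow.

\begin{table}[htb]\small
\caption{Prime knots of small arc index}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Arc index&5&6&7&8&9&10&11\\ \hline
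Prime knots&1&1&3&8&29&240&2335\\ \hline
\end{tabular}
\end{table}

\section{Growth of the number of prime knots}
For the crossing number $c(K)$, the growth is exponential. The value of the rate is known for alternating links, but not for all prime knots.

\begin{theorem}[Ernst--Sumners \cite{ES1987}, Welsh \cite{W1992}]\label{thm:ESW}
There are constants $1<c_1<c_2$ such that, for large $n$, the number of prime knots with at most $n$ crossings lies between $c_1^n$ and $c_2^n$.
\end{theorem}

\begin{theorem}[Sundberg--Thistlethwaite \cite{ST1998}]
The $n$th root of the number of prime alternating links with $n$ crossings tends to $(101+\sqrt{21001})/40$.
\end{theorem}

For a prime knot, $\alpha(K)=c(K)+2$ if $K$ is alternating~\cite{BP2000,MB1998} and $\alpha(K)\le c(K)$ otherwise~\cite{JP2010}. So Theorem~\ref{thm:ESW} gives exponentially many prime knots of arc index at most $n$. The same reasoning was applied to the petal number in~\cite{EHLN2018}. For the stick number, Kolpakov and Rivin~\cite{KR2026} obtained bounds of factorial type, the lower one by means of prime satellite knots. A factorial lower bound for the arc index, also using satellites, is due to Malyutin and Stupakov.\footnote{This attribution is from memory; we have not been able to consult their paper.} We know of no earlier determination of the growth rate.

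Let $H(n)$, $P(n)$ and $L(n)$ be the numbers of hyperbolic knots, prime knots and links of arc index at most $n$. Let $E(n)$ be the number of exchange classes of size $n$. Then
$$H(n)\le P(n)\le L(n)\le E(n).$$
Let $j=3.83170\ldots$ be the first positive zero of the Bessel function $J_1$, and put
$$\rho=\frac{j^2}{4},\qquad \kappa=\frac{2}{e\rho}=\frac{8}{ej^2}=0.20045\ldots$$
All implied constants below are absolute.

\begin{theorem}\label{thm:main}
Each of $H(n)$, $P(n)$, $L(n)$ and $E(n)$ is equal to
$$(\kappa n)^{2n}\exp\bigl(O(n^{2/3}\log n)\bigr).$$
In particular,
$$\lim_{n\to\infty}\left(\frac{P(n)}{(n!)^2}\right)^{1/n}=\frac{64}{j^4}=0.2969\ldots$$
\end{theorem}

By the second part of the next corollary, the sieve of~\cite{JP2010} leaves only subexponentially many duplicates of a typical knot. By the third, the inequality $\alpha(K)\le c(K)$ is typically far from sharp.

\begin{corollary}
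There are constants $C,\delta>0$ such that all but $o(P(n))$ of the prime knots $K$ with $\alpha(K)\le n$ have the following properties.
\begin{enumerate}
\item $\alpha(K)\ge n-Cn^{2/3}$.
\item The minimal grid diagrams of $K$ form at most $\exp(Cn^{2/3}\log n)$ exchange classes.
\item $c(K)\ge\delta n\log n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For large $C$, Theorem~\ref{thm:main} gives $P(\lfloor n-Cn^{2/3}\rfloor)=o(P(n))$. The number of knots violating (2) is at most $\exp(-Cn^{2/3}\log n)\sum_{k\le n}E(k)=o(P(n))$. For small $\delta$, (3) follows from Theorem~\ref{thm:ESW}.
\end{proof}

\begin{corollary}
The number of knots, prime or composite, with arc index exactly $n$ is $(\kappa n)^{2n}\exp(O(n^{2/3}\log n))$.
\end{corollary}

\begin{proof}
Given a prime knot $K$ with $\alpha(K)\le n-3$, choose a prime alternating knot $K'$ with $n-\alpha(K)$ crossings. By~\cite{C1995}, $\alpha(K\sharp K')=\alpha(K)+\alpha(K')-2=n$. So the number in question lies between $P(n-3)/2$ and $L(n)$.
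\end{proof}

The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. For the lower bound we must tell the knots apart. In Section~\ref{sec:handle} we do this in the complement of a fixed graph with about $n^{2/3}$ edges. In Section~\ref{sec:proof} we build that graph into the knot, using $O(n^{2/3})$ further arcs, in such a way that it can be found again from the knot type.

\section{Stacks of chords and exchange classes}\label{sec:upper}
Fix $2b$ points on a circle. A \emph{stack} is a pairing of the points by $b$ chords, together with an acyclic orientation of the graph whose vertices are the chords and whose edges are the crossing pairs. Let $A_b$ be the number of stacks. This sequence is nondecreasing and begins $A_0=A_1=1$, $A_2=4$, $A_3=35$.

We also need a colored version. Take $2b$ labeled points colored by $\mathbb Z/a$, with $d_J$ points of color $J$. Write $d=(d_J)$ and $d!=\prod_J d_J!$. A chord must now join points of different colors, and two chords \emph{cross} if their four colors are distinct and interleaved in the cyclic order. Let $A(d)$ be the number of \emph{colored stacks} defined with these conventions.

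\begin{lemma}\label{lem:stacks}
We have $A_b=O((2b)!\,\rho^{-b})$. For all sufficiently large $a$ and $b$, there is a vector $d$ with $\sum_Jd_J=2b$ such that
$$A(d)/d!\ \ge\ a^{2b}\rho^{-b}\exp\bigl(-O(b/a+a\log b)\bigr).$$
\end{lemma}

\begin{proof}
We use the inversion of Cartier and Foata~\cite{CF1969}. Let $\operatorname{ac}(G)$ count the acyclic orientations of a graph $G$. For an independent set $S$, exactly $\operatorname{ac}(G-S)$ of them have all vertices of $S$ as sources. If $G$ is nonempty, every acyclic orientation has a source. Summing over independent sets therefore gives
\begin{equation}\label{eq:CF}
\sum_S(-1)^{|S|}\operatorname{ac}(G-S)=0.\tag{$\dagger$}
\end{equation}
Sum this over all pairings. Since $2k$ points have $(2k)!/(k!(k+1)!)$ pairings without crossings, we obtain
$$\sum_{b\ge0}\frac{A_b}{(2b)!}z^b=\frac1{f(z)},\qquad
f(z)=\sum_{k\ge0}\frac{(-z)^k}{k!(k+1)!}=\frac{J_1(2\sqrt z)}{\sqrt z}.$$
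The zeros of $f$ are positive and simple, and the first two are $\rho=3.67\ldots$ and $12.30\ldots$. This proves the first assertion.

Now color the points independently and uniformly at random. The expected number of colored stacks, divided by $(2b)!$, is
$$g_b=a^{-2b}\sum_d A(d)/d!.$$
Let $p_a(k)$ be the probability that $k$ given disjoint pairs are all chords and that no two of them cross. Then \eqref{eq:CF} gives
$$\sum_{b\ge0}g_bz^b=\frac1{f_a(z)},\qquad f_a(z)=\sum_{k\ge0}p_a(k)\frac{(-z/2)^k}{k!}.$$
Given that the $2k$ colors are distinct, the probability in question is $2^k/(k+1)!$. Hence $|p_a(k)-2^k/(k+1)!|\le 2k^2/a$, and $f_a-f=O(1/a)$ on the disc $|z|\le8$.

By Rouch\'e's theorem, for large $a$ the function $f_a$ has just one zero $\rho_a$ in this disc. It is real, $\rho_a=\rho+O(1/a)$, and $f_a'(\rho_a)\to f'(\rho)<0$. By the residue theorem, uniformly in large $a$,
$$g_b=-\rho_a^{-b-1}/f_a'(\rho_a)+O(8^{-b}).$$
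So $g_b\ge\rho^{-b}\exp(-O(1+b/a))$ for large $b$. As there are at most $(2b+1)^a$ vectors $d$, one of them is as required.
\end{proof}

\begin{proposition}\label{prop:upper}
$E(n)\le(\kappa n)^{2n}\exp(O(n^{2/3}\log n))$.
\end{proposition}

\begin{proof}
Let $b=\lfloor n^{1/3}/2\rfloor$ and $a=\lceil n/b\rceil$. Divide the rows into $a$ \emph{blocks} of at most $b$ consecutive rows, and do the same with the columns. This divides a matrix into $a^2$ \emph{cells}. List the 1's of each row block according to column block, breaking ties by row and then by column. List the 1's of each column block in the transposed manner. We record the following data.
\begin{enumerate}
\item The number $n_{IJ}$ of 1's in each cell $(I,J)$.
\item For each row block, the stack on its list whose chords are the rows, with crossing pairs oriented by the order of the rows; and likewise for each column block.
\item For each cell, the bijection between the positions of its 1's in the two lists which contain them.
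\end{enumerate}

Suppose that two matrices have the same data. Then the lists identify their 1's, rows and columns, so the matrices differ by permutations of rows and of columns within blocks. If two rows of a block have 1's in a common cell, their order is determined by the list. If their chords cross, it is determined by the stack. Thus two rows which occur in opposite orders in the two matrices share no cell and do not cross. They are non-interleaved however the columns are arranged within blocks. The same holds for columns. One linear order can be changed into another by adjacent transpositions of inverted pairs only, so the matrices lie in one exchange class.

Consequently $E(n)\le A_b^{2a}\,\Sigma$, where $\Sigma$ is the sum of $\prod n_{IJ}!$ over all arrays with $0\le n_{IJ}\le2b$ and total $2n$. Put $\mu=2n/a^2$. Then $2b\mu\le4b^3/n\le1/2$, and
$$\Sigma\le\mu^{-2n}\Bigl(\sum_{k=0}^{2b}k!\,\mu^k\Bigr)^{a^2}
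\le\mu^{-2n}(1+\mu+4\mu^2)^{a^2}
\le\Bigl(\frac{ea^2}{2n}\Bigr)^{2n}e^{16b^2}.$$
Since $ab=n+O(b)$, Lemma~\ref{lem:stacks} and Stirling's formula give
$$A_b^{2a}\le\Bigl(\frac{4b^2}{e^2\rho}\Bigr)^{2n}\exp\bigl(O(n^{2/3}\log n)\bigr).$$
The product of these two bounds has the required form.
\end{proof}

\section{Taut knots in a handlebody}\label{sec:handle}
Let $a\ge6$ be even. We use the join description of grid diagrams, as in~\cite{DP2023}. Write $S^3=\Theta*\Phi$, where $\Theta$ and $\Phi$ are copies of $\mathbb R/a\mathbb Z$. A finite set of points $(\theta,\varphi)\in\Theta\times\Phi$ determines a spatial graph, the union of the segments $\theta*\varphi$. Its vertices are the occupied \emph{columns} $\theta$ and \emph{rows} $\varphi$, which we call \emph{lines}. If every line carries two points, the graph is the link of the corresponding Cromwell matrix. The edges at a row $\varphi$ lie in the disc $\Theta*\varphi$, called its \emph{page}, and similarly for a column.

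From now on, the \emph{blocks} are the $2a$ intervals between consecutive integers of $\Theta$ and of $\Phi$, and the \emph{cells} are their products. A grid diagram is \emph{taut} if every line lies in the middle half of a block and has its two points in different cells. Each row of a taut diagram joins two column blocks. Two rows of the same block \emph{cross} if they give interleaved pairs of four distinct column blocks, and similarly for columns.

The \emph{pattern} of a taut diagram is the isomorphism type of the following structure: its abstract graph, the block of each line, and the order of each crossing pair within its block. A \emph{taut knot} is the knot given by a taut diagram with one component.

\begin{lemma}\label{lem:patterns}
Let $a$ and $b$ be sufficiently large and let $m=ab$. The taut knots of size at most $m+2a^2$ with no empty block have at least
$$(\kappa m)^{2m}\exp\bigl(-O(b+a^2\log m)\bigr)$$
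different patterns.
\end{lemma}

\begin{proof}
Take $d$ from Lemma~\ref{lem:stacks}. Let $X$ be a set with $d_{I+J}$ elements assigned to the cell $(I,J)$. The $2b$ elements belonging to a block are colored by the blocks of the other kind, and the vector of color counts is a rotation of $d$. So there are $A(d)^{2a}$ ways to choose a colored stack for every block. Such a \emph{system} determines a pattern whose lines are the chords and whose edges are the elements of $X$. It is realized by a taut diagram of size $m$, because an acyclic orientation extends to a linear order.

Let $\mathfrak S$ be the group of permutations of $X$ which preserve the cells. Each pattern comes from at most $|\mathfrak S|=(d!)^a$ systems. Since $d!\ge(2b)!/a^{2b}\ge(2b/ea)^{2b}$,
\begin{equation}\label{eq:count}
\frac{A(d)^{2a}}{(d!)^a}=\Bigl(\frac{A(d)}{d!}\Bigr)^{2a}(d!)^a
\ge\Bigl(\frac{2m}{e\rho}\Bigr)^{2m}\exp\bigl(-O(b+a^2\log m)\bigr).\tag{$\ddagger$}
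\end{equation}

We claim that a fraction at least $(2b)^{-a^2}$ of the systems have at most $a^2$ components. Fix a system and apply a random element of $\mathfrak S$ to its column stacks only. This amounts to matching the ends of the rows with the ends of the columns at random in each cell. Do this one row end at a time. The end being treated is an end of a path, so at most one available choice closes a cycle. In a cell with $k\ge1$ elements, the probability that no cycle is closed before the last step is thus at least $\prod_{i=2}^k(1-1/i)=1/k\ge1/(2b)$, whatever happened in earlier cells. Averaging over systems proves the claim. Hence the lower bound in \eqref{eq:count} also holds for the number of patterns with at most $a^2$ components.

It remains to join the components. Number them cyclically, and delete from the $i$th one an edge between a row $r_i$ and a column $c_i$. Connect $r_i$ to $c_{i+1}$ through four new lines, in this order:
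\begin{enumerate}
\item a column in the block of $c_i$;
\item a row in a block containing neither $r_i$ nor $r_{i+1}$;
\item a column in a block containing neither $c_i$ nor $c_{i+1}$;
\item a row in the block of $r_{i+1}$.
\end{enumerate}
We get a taut knot of size at most $m+2a^2$ in which every old line joins the same two blocks as before. The old pattern is determined by the new pattern and the set of new lines. There are at most $\exp(O(a^2\log m))$ possibilities for that set.
\end{proof}

Let $\Gamma_0$ be the complete bipartite graph given by the $a^2$ integer points of $\Theta\times\Phi$. Write a point of $S^3$ as $u\theta+(1-u)\varphi$, and let $\|\cdot\|$ be the distance to the nearest integer. For small $\varepsilon>0$, the set
$$W=\bigl\{\max\bigl(u\|\theta\|,(1-u)\|\varphi\|\bigr)\ge\varepsilon\bigr\}$$
is an exterior of $\Gamma_0$ and contains all taut knots. In each tetrahedron $[I,I+1]*[J,J+1]$, the equation $u\|\theta\|=(1-u)\|\varphi\|$ defines a disc spanning four edges of $\Gamma_0$. We call its intersection with $W$ a \emph{wall}. The $a^2$ walls cut $W$ into $2a$ balls, one for each block, so $W$ is a handlebody.

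The ball of a block has $a$ walls on its boundary. It has a segment of the block as an axis, and the pages slice it into discs. A line of a taut knot appears in this ball as an arc which lies in one page, passes through the axis, and joins two different walls.

\begin{lemma}\label{lem:invariant}
Taut knots $K$ and $K'$ which are isotopic in $W$ have the same pattern.
\end{lemma}

\begin{proof}
The universal cover $\widetilde W$ is a union of balls arranged along a tree. Lift an ambient isotopy from $K$ to $K'$ which is fixed on $\partial W$. It ends in a homeomorphism $h$ which commutes with covering translations, fixes $\partial\widetilde W$, and moves points a bounded distance. By tautness, each lift $\ell$ of $K$ follows a geodesic of the tree. The lift $h(\ell)$ of $K'$ follows a geodesic at bounded distance, hence the same one. For each ball $R$ on it, match the arc $\ell\cap R$ with $h(\ell)\cap R$. This descends to an isomorphism of the abstract graphs of $K$ and $K'$ which preserves blocks.

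Consider two crossing lines of $K$. Lift them into one ball $R$, and let $\ell_1$ and $\ell_2$ be the lifts of $K$ containing them. Their geodesics have only $R$ in common. Choose a curve $\beta\subset\partial\widetilde W$ running once through the balls visited by $\ell_1$. Span $\ell_1$ and $\beta$ by a singular strip $F$ consisting of one singular disc in each of these balls. Span $h(\ell_1)$ and $\beta$ by a strip $F'$ in the same way. Then the algebraic intersection numbers satisfy
$$F\cdot\ell_2=h(F)\cdot h(\ell_2)=F'\cdot h(\ell_2).$$
To see the second equality, note that $h(F)-F'$ is a locally finite cycle within bounded distance of the first geodesic. Cut it off at two distant walls and cap it off in those walls, which $h(\ell_2)$ does not meet. The resulting finite cycle bounds in the contractible space $\widetilde W$, so its intersection number with $h(\ell_2)$ is zero.

Now $F\cdot\ell_2$ is the linking number in $R$ of the arc $\ell_2\cap R$ with the loop obtained by closing $\ell_1\cap R$ along two walls and $\beta$. The number $F'\cdot h(\ell_2)$ has the same description. Move the two arcs of $K$ to those of $K'$ by changing their coordinates linearly within the blocks. Their ends stay in four distinct walls. If their order were reversed, they would lie in a common page exactly once. At that moment they would pass through each other on the axis, since their ends are interleaved, and the linking number would change by $\pm1$. Therefore the order is preserved.
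\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We will replace the vertices of a 4-valent graph by copies of one tangle. Substituting tangles for vertices goes back to Kauffman~\cite{K1989}, and the method of obtaining hyperbolic knots by gluing simple pieces follows Myers~\cite{M1982}.

Let $(B,t)$ be the quotient of the figure-eight knot exterior by a strong inversion. Here $B$ is a ball and the branch set $t$ consists of two arcs. With cone angle $\pi$ along $t$, the interior is a hyperbolic orbifold of finite volume. So this orbifold is irreducible and atoroidal, and has incompressible boundary~\cite{BMP2003}. We need three consequences.
\begin{enumerate}
\item[T1.] The surface $\partial B\setminus t$ is incompressible in $B\setminus t$.
\item[T2.] There is no incompressible torus in $B\setminus t$.
\item[T3.] The homeomorphisms of $(B,t)$ induce only finitely many mapping classes of $(\partial B,\partial t)$.
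\end{enumerate}
The first is immediate. A torus violating T2 would bound a nontrivial knot exterior in $B\setminus t$, and would be compressed in the orbifold by a disc meeting $t$ once. Compression would exhibit a local knot in $t$, contrary to irreducibility. For T3, lift the homeomorphisms to the knot exterior. By Mostow rigidity they act on the homology of its boundary through a finite group. This action determines the mapping class of the four-pointed sphere up to four possibilities.

We also use the splitting theorem of Bonahon and Siebenmann~\cite{BS1987}; see~\cite[Chapter 3]{BMP2003}. A \emph{Conway sphere} is a sphere meeting the knot transversely in four points.

\begin{theorem}[Bonahon--Siebenmann]\label{thm:BS}
Let $K_0$ be a prime knot, and regard $(S^3,K_0)$ as an orbifold with cone angle $\pi$. Up to isotopy, there is a unique minimal family of disjoint incompressible tori and Conway spheres which cuts it into atoroidal and Seifert fibered pieces.
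\end{theorem}

In particular, disjoint copies of $(B,t)$ in $(S^3,K_0)$ with incompressible, pairwise nonparallel boundaries can be isotoped simultaneously onto pieces. Indeed, their boundaries extend to a splitting family, from which the boundary of a hyperbolic piece cannot be omitted.

\begin{lemma}\label{lem:annulus}
Let $G$ be a graph in a ball $R\subset S^3$, each component of which meets $\partial R$. Suppose that $R\setminus G$ contains no incompressible torus. If $A\subset R\setminus G$ is a properly embedded incompressible annulus and $\partial A$ bounds an annulus $A'\subset\partial R\setminus G$, then $A$ is parallel to $A'$ in $R\setminus G$.
\end{lemma}

\begin{proof}
The torus $A\cup A'$ bounds a region $X\subset R$ which misses $G$. Since $A$ is incompressible, $\pi_1(X)$ injects into $\pi_1(R\setminus G)$. Hence $X$ is not a nontrivial knot exterior, and so it is a solid torus. The core of $A'$ bounds a disc outside $R$, so it is a longitude of $X$.
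\end{proof}

The lower bound will follow from Lemma~\ref{lem:patterns} and the next proposition.

\begin{proposition}\label{prop:tool}
There is a constant $C$ with the following property. Let $a\ge6$ be even, and let $\mathcal K$ be a set of taut knots of size at most $n-Ca^2$, with no empty block and with distinct patterns. Then
$$H(n)\ge|\mathcal K|\,(Cn^2)^{-a^2}.$$
\end{proposition}

\begin{proof}
To each $K\in\mathcal K$ we assign a knot $K^*$ with $\alpha(K^*)\le n$ (Steps 1 and 2). We show that it is hyperbolic (Steps 3 and 4), and that few $K$ give the same knot type (Step 5).

\subsection*{Step 1. A 4-valent graph}
To \emph{split} a row $\varphi$, move some of its points to a new row $\varphi'$ immediately above it. Then add the points $(\theta,\varphi)$ and $(\theta,\varphi')$, where $\theta$ is a new column slightly greater than $0$. The two new segments can be pushed across the triangle $\theta*[\varphi,\varphi']$ onto $[\varphi,\varphi']$. So splitting expands a vertex of the spatial graph into an edge. Columns are split in the same way.

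Begin with $\Gamma_0$. Split the rows $1$ and $2$, moving all but one of the points of each, so that these two rows become bivalent. Then repeatedly split every line with more than four points, moving three points at a time. Since $a$ is even, we obtain a 4-valent graph $\Gamma_1$ with $a(a-2)$ vertices; bivalent vertices are ignored from now on. Each vertex of $\Gamma_0$ has been replaced by a tree. The graph $\Gamma_1$ is independent of $K$ and uses $O(a^2)$ lines. We keep all new lines close enough to the integers that $W$ is also an exterior of $\Gamma_1$.

We claim that $\Gamma_1$ is 4-edge-connected. Its edge cuts have even size, so suppose that one has two edges. At most two of the trees then have vertices on both sides. The others lie on one side, because the complete bipartite graph which they represent has at least four vertices of each kind. Any two trees are joined by at most one edge, so the other side spans a forest. If it has $s\ge1$ vertices, at least $4s-2(s-1)\ge4$ edges leave it, a contradiction.

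For $i=1,2$, let $\gamma_i\subset\Phi$ be the segment from the highest row of $K$ in the block $(i-1,i)$ to the row $i$. Contract $\gamma_i$ by sliding that row of $K$ up to $i$. This turns $\Gamma_1\cup K\cup\gamma_1\cup\gamma_2$ into a 4-valent graph $\Gamma$ with at most $a^2$ vertices. The two new vertices, called \emph{junctions}, lie on different edges of $\Gamma_1$. A cut of $\Gamma$ either separates vertices of $\Gamma_1$ or cuts off one or both junctions. Hence $\Gamma$ is 4-edge-connected too.

\subsection*{Step 2. The knot $K^*$}
Mark four points on the equator of $B$. Fix tangles $t_1,t_2,t_3$ in $B$, each homeomorphic to $(B,t)$, which join these points in the three possible ways. For each vertex $v$ of $\Gamma$, choose a small ball $B_v$ and a standard identification $\psi_v\colon B\to B_v$. It takes the equatorial disc into the page of $v$, the marked points into the four edges, and the upper half to the side of increasing coordinate. For the vertices of $\Gamma_1$, make these choices independently of $K$.

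Choose an Euler circuit of $\Gamma$. Replace each $\Gamma\cap B_v$ by the tangle $\psi_v(t_{i(v)})$ which joins the edges as the circuit does. The result is a knot $K^*$.

Each replacement requires only a bounded number of new lines. Suppose that $v$ is the row $\varphi$. For small $\delta$, the ball $\Theta*[\varphi-\delta,\varphi+\delta]$ contains the four segments at $v$ and meets the rest of the graph only in points of its equator $\Theta$. So we may insert the tangle in this ball instead of $B_v$. Cromwell's construction of an arc presentation from a rectilinear diagram applies to tangles as well. It presents $t_{i(v)}$ by boundedly many arcs in distinct pages of this ball, with their ends on $\Theta$. Choose the new ends at unoccupied columns. The four old segments are only turned slightly in the pages of their columns, so the cyclic order of the edges at every other vertex is unchanged. Performing the replacements one after another, we obtain $\alpha(K^*)\le n$ if $C$ is large enough.

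\subsection*{Step 3. Tori in the complement of $\Gamma$}
We show that $S^3\setminus\Gamma$ contains no incompressible torus. This space is homeomorphic to the interior of $W\setminus G$, where
$$G=K\cup\bigl((\gamma_1\cup\gamma_2)\cap W\bigr).$$
The graph $G$ is connected and meets $\partial W$, so $W\setminus G$ is irreducible.

In the ball $R$ of a block, $G$ consists of arcs in distinct pages, of which the highest may be joined to $\partial R$ along the axis. Cutting along intermediate pages shows that $\pi_1(R\setminus G)$ is free. So $R\setminus G$ contains no incompressible torus. Moreover, every component of $G\cap R$ meets two different walls. It follows that the punctured walls are incompressible, since a compressing disc in $R$ would cut off components of $G\cap R$ meeting only one wall.

Let $Z$ be an incompressible torus meeting the walls in as few circles as possible. There is at least one circle. Each circle is essential in $Z$ and bounds a disc in its wall which meets $G$. Thus the walls cut $Z$ into incompressible annuli. Let $A\subset R$ be one of them, and let $\Delta$ and $\Delta'$ be the discs in the walls bounded by $\partial A$.

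Suppose that $\Delta$ and $\Delta'$ are nested. A component of $G\cap R$ meeting the annulus between their boundaries could not reach a second wall. So that annulus misses $G$, and Lemma~\ref{lem:annulus} allows us to reduce the number of circles. Therefore $\Delta$ and $\Delta'$ are disjoint, and $A\cup\Delta\cup\Delta'$ bounds a ball in $R$.

Let $U$ be the union of these balls for all the annuli $A$. It meets $G$ and misses $\partial W$. Each disc $\Delta$ has such a ball on both sides, so the frontier of $U$ lies in $Z$. Since $G$ is connected and misses $Z$, we get $G\subset U$. This is impossible, because $G$ meets $\partial W$.

\subsection*{Step 4. Hyperbolicity}
Let $S$ be the union of the spheres $\partial B_v$, and let $Y$ be the closure of $S^3\setminus\bigcup B_v$. By T2 and Step 3, neither $B_v\setminus K^*$ nor $Y\setminus K^*$ contains an incompressible torus. As $\Gamma$ is 4-edge-connected, we also have the following.
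\begin{enumerate}
\item[($*$)] A sphere in $Y$ meeting $K^*$ transversely in at most two points has all the balls $B_v$ on one side.
\end{enumerate}

Suppose that $\partial B_v\setminus K^*$ has a compressing disc in $Y\setminus K^*$. Complete it to a sphere by a disc of $\partial B_v$ with one or two punctures, and push the sphere into $Y$. It crosses one or two edges of $\Gamma$ once each, contrary to ($*$). Together with T1, this shows that $S\setminus K^*$ is incompressible. The spheres are incompressible in the orbifold as well: a circle with two punctures on each side has even linking number with $K^*$, so it cannot bound a disc meeting $K^*$ once.

The double branched cover of $K^*$ therefore contains a figure-eight knot exterior with incompressible boundary. Simplicial volume is additive along incompressible tori~\cite{S1981}, so this cover has positive simplicial volume. Hence $K^*$ is neither trivial nor a torus knot.

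Suppose that $K^*$ is composite. Choose a sphere $Q$ giving a nontrivial decomposition and meeting $S$ in as few circles as possible. By incompressibility, each circle separates the two punctures of $Q$. It thus has linking number $\pm1$ with $K^*$ and bounds a once-punctured disc in $S$. Surgery of $Q$ along an innermost such disc yields two spheres with fewer circles, one of which gives a nontrivial decomposition. So $Q$ misses $S$. By ($*$), it bounds a ball contained in $Y$ or in some $B_v$. The knotted arc in this ball gives an incompressible torus there, a contradiction. Hence $K^*$ is prime.

Finally, let $Z$ be an incompressible torus in $S^3\setminus K^*$, isotoped to meet $S$ minimally. It must meet $S$, and so it contains an incompressible annulus properly embedded in some $B_v\setminus K^*$. By Lemma~\ref{lem:annulus} and minimality, the two boundary circles are not parallel in the four-punctured sphere. One of them therefore bounds a once-punctured disc. An innermost circle of $Z\cap S$ in this disc bounds a meridian disc of the knotted solid torus $V\supset K^*$ bounded by $Z$, and this meridian disc meets $K^*$ once. Since $K^*$ is prime, it is a core of $V$. So $Z$ is peripheral.

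By Thurston's theorem~\cite{T1982}, a nontrivial knot which is neither a torus knot nor a satellite is hyperbolic. Thus $K^*$ is hyperbolic.

\subsection*{Step 5. Recovering $K$}
Fix a knot $K_0$ whose type occurs among the $K^*$, and fix its splitting given by Theorem~\ref{thm:BS}. At most $n^2$ pieces are copies of $(B,t)$. Indeed, a grid diagram of size $n$ places $K_0$ in the 1-skeleton of the join of two $n$-gons. So its double branched cover has a triangulation with $2n^2$ tetrahedra and has simplicial volume at most $2n^2$. Each copy of $(B,t)$ contributes $2$ to this volume.

For each $K$ with $K^*$ equivalent to $K_0$, choose a homeomorphism $h_K\colon(S^3,K^*)\to(S^3,K_0)$ which takes every $B_v$ onto a piece. Record the following information.
\begin{enumerate}
\item Whether $h_K$ preserves orientation.
\item For each $v$, the index $i(v)$ and the piece $h_K(B_v)$.
\item For each $v$, the isotopy class of $h_K\psi_v|_{\partial B}$ as a map of four-pointed spheres.
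\item For each junction, which two marked points correspond to $K$.
\end{enumerate}
By T3, there are at most $(Cn^2)^{a^2}$ records if $C$ is large enough. It suffices to show that knots $K,K'\in\mathcal K$ with the same record are equal.

Let $\psi'_v$ be the identifications chosen for $K'$, and put $h=h_{K'}^{-1}h_K$. By (2) and (3), we may isotope $h$ so that $h\psi_v=\psi'_v$ on $\partial B$ for every $v$. Redefine $h$ to be $\psi'_v\psi_v^{-1}$ on $B_v$. Inside the two junction balls, separate the knot from $\Gamma_1$ by lowering its arc. By (4), this can be done compatibly with $h$. The two knots so obtained are isotopic to $K$ and $K'$ in $S^3\setminus\Gamma_1$, and we give them the same names. Now $h$ preserves orientation, is the identity near the vertices of $\Gamma_1$, takes each edge of $\Gamma_1$ to itself, and takes $K$ to $K'$.

After an isotopy preserving $\Gamma_1$, the map $h$ preserves a regular neighborhood $N$ of $\Gamma_1$, is the identity on its vertex balls, and makes some number $s_\eta$ of full twists on the tube around each edge $\eta$. By 4-edge-connectivity and Menger's theorem, there are two cycles $x$ and $y$ of $\Gamma_1$ whose only common edge is $\eta$. Push $y$ to a curve $y^+$ on $\partial N$. Then
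$$\operatorname{lk}(x,y^+)=\operatorname{lk}(h(x),h(y^+))=\operatorname{lk}(x,y^+)\pm s_\eta.$$
So every $s_\eta$ is zero, and we may assume that $h$ is the identity on $N$.

The exterior of $\Gamma_1$ is a handlebody. A homeomorphism of a handlebody which fixes the boundary pointwise is isotopic to the identity relative to the boundary. Hence $K$ and $K'$ are isotopic in $S^3\setminus\Gamma_1$. This space is $W$ with an open collar attached, so the original taut knots are isotopic in $W$. By Lemma~\ref{lem:invariant} they have the same pattern, and therefore $K=K'$.
\end{proof}

Let $n$ be large. Choose an even integer $a=n^{1/3}+O(1)$, and put
$$b=\left\lfloor\frac{n-(C+2)a^2}{a}\right\rfloor,\qquad m=ab=n-O(n^{2/3}).$$
Then $m+2a^2\le n-Ca^2$. Take one taut knot for each pattern supplied by Lemma~\ref{lem:patterns} and apply Proposition~\ref{prop:tool}. We obtain
$$H(n)\ge(\kappa m)^{2m}\exp\bigl(-O(b+a^2\log n)\bigr)=(\kappa n)^{2n}\exp\bigl(-O(n^{2/3}\log n)\bigr).$$
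Together with Proposition~\ref{prop:upper} and the inequalities $H(n)\le P(n)\le L(n)\le E(n)$, this proves Theorem~\ref{thm:main}.\qed

\end{document}
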